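\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\Q{{\mathcal Q}}
\def\sn{{\mathfrak S}_n}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Two-row tableaux\\
and the spectral gap of symmetric random circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the spectral gap of a random circuit of two-qubit gates with
$\U(1)$ or $\SU(2)$ symmetry, on an arbitrary connected weighted graph, equals,
up to absolute constant factors, the rate at which two random walkers on the
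graph meet. The lower bound holds in all representations of the group generated
by the gates, and hence for moments of every order $t$. The size of the gap was
previously known only on particular graphs, for $t=O(\sqrt{\log n})$ in the
case of $\U(1)$ and for $t=2$ in the case of $\SU(2)$, where $n$ is the number
of qubits. It follows that these circuits form approximate unitary designs of
every attainable order in polynomial time. The proof uses the tensor model of
two-row representations, a count of its paths, and a version of Kac's
walk with matrix coefficients.
\end{abstract}

\section{Introduction}

Consider $n$ qubits placed at the vertices of a connected weighted graph, and let
one of the groups $\U(1)$, $\SU(2)$ act on all of them in the same way. A
{\it symmetric gate} is a unitary operator on two qubits that commutes with this
action, i.e., conserves the charge or the spin. In a {\it symmetric random
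circuit}, one repeatedly chooses an edge with probability equal to its weight
and applies a Haar-distributed symmetric gate to its endpoints. This is a random
walk on a compact group $G_n$ of exponentially large dimension. Its moments of
order $t$ converge to those of the Haar measure at a rate $\Delta_t$, the
spectral gap in the representation $g^{\otimes t}\otimes\bar g^{\otimes t}$.
A distribution whose moments of order $t$ are close to the Haar moments is
called an approximate {\it $t$-design}.

For circuits without symmetry, the gap is inverse polynomial in $n$ and $t$
\cite{BHH}, and Baer and Haah \cite{BH} have recently removed the dependence
on $t$. For symmetric circuits, the limiting moments are understood
\cite{LHM,MSSY}, but the rate of convergence at higher orders has remained an
open problem; it is posed, e.g., in \cite{LZLJL,LZL,MSSY}. Li, Zheng, and Liu
\cite{LZL} proved polynomial convergence for $t=2$ and specially constructed
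circuits. Hearth, Flynn, Chandran, and Laumann \cite{HFCL} conjectured that in
the case of $\U(1)$ the gap is comparable to that of a single random walker.
Yada \cite{Yada} found a slower mode, whose rate $\La$ is the {\it encounter
rate} of two walkers. He proved that $\Delta_t$ has the order of $\La$ for
$2\le t\le O(\sqrt{\log n})$ on a class of graphs including lattices,
certain expanders, and the complete graph. In the case of $\SU(2)$, Liang and Zhu
\cite{LZ} treated $t=2$ on the path, the cycle, and the complete graph. As far
as we know, no polynomial bound was available for $t$ as large as a power of
$n$, nor, in the case of $\SU(2)$, for $t\ge3$.

Our main result (Theorem~\ref{th:main}) is that there is an absolute constant
$\kappa>0$ such that
$$
\kappa\La\le\Delta_t\le3\La
$$
{\it for both symmetry groups, all $n\ge4$, all connected weighted graphs, and
all $t\ge2$}. The lower bound holds even in $L^2(G_n)$. Thus a random walk on
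$G_n$ relaxes, up to a constant, as fast as a system of two classical
particles. The constant $\kappa$ is not computed, and qudits with $\SU(d)$
symmetry, $d\ge3$, are not considered.

We use the tensor model as presented by Vershik and Tsilevich \cite{VT}. There the
simplicity of the spectrum in the tensor model of two-row representations is used
to express norms of projections as probabilities for a Markov measure on the
paths of the half Pascal graph. The sectors of fixed charge and spin are exactly
the spaces of this model. Counting dimensions and paths, we find that three orthogonal copies
of a certain two-qubit projection fit into ten qubits, and that three quarters of
every sector can be assembled from $O(n)$ orthogonal pieces of a local nature.
These two facts allow us to run Kac's walk inside $G_n$, first with three and then
with $O(n)$ coordinates. The simple spectrum of the space of quadratic forms then
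carries the estimate from the complete graph to an arbitrary one.

Several other ideas are borrowed. Lemma~\ref{l:kac} extends Caputo's triangle
argument for Kac's walk \cite{Cap}, which was applied to Pauli rotations
in \cite{BH}. Lemma~\ref{l:cas} is an infinitesimal form of Oliveira's coupling
argument \cite{Oli}. Estimating displacements through matrix subgroups follows
the practice of \cite{Kas,CHH}. The upper bound in the case of $\U(1)$ is due to
Yada. Separating the permutation-invariant component and working with the
representation on pairs appears, for $t=2$ and the path, in \cite{LZ}.

\medskip
Section~\ref{sec:model} recalls the tensor model and contains the two
computations with paths. Circuits and the encounter rate are defined in
Sec.~\ref{sec:circ}. In Sec.~\ref{sec:kac}, we prove two general lemmas on
unitary groups, and in Sec.~\ref{sec:inv} we apply them to
permutation-invariant vectors. The main theorem, its corollaries, and examples
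are given in Sec.~\ref{sec:main}.

\section{The tensor model and Markov measures on its paths}
\label{sec:model}

In this section, we fix notation, following \cite{VT}, and compute the relative
dimensions of several subspaces.

Identify $(\C^2)^{\otimes n}$ with the space of square-free polynomials in
$z_1,\ldots,z_n$, the monomials $z_I=\prod_{i\in I}z_i$ forming an orthonormal
basis. Let $A_{n,k}$ be the space of forms of degree $k$. For $k\le n/2$, let
$A^0_{n,k}$ be its subspace spanned by the products
$(z_{i_1}-z_{j_1})\cdots(z_{i_k}-z_{j_k})$ with distinct indices. The symmetric
group $\sn$ acts in $A^0_{n,k}$ by the irreducible representation with diagram
$(n-k,k)$, and $A_{n,k}$ is the multiplicity-free sum of the representations
$(n-l,l)$, $l\le k$ (see \cite[Secs.~4, 5]{VT}).

We treat two cases in parallel.

$\bullet$ In the {\it charge case}, the symmetry group is $\U(1)$ and the
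{\it sectors} are $V_{n,k}=A_{n,k}$, $0\le k\le n$. A sector is {\it inner} if
$k\ne0,n$. We denote by $\Gamma_n$ the group generated by $\sn$ and the sign
changes $z_j\mapsto-z_j$.

$\bullet$ In the {\it spin case}, the symmetry group is $\SU(2)$ and the sectors
are $V_{n,k}=A^0_{n,k}$, $0\le k\le n/2$. A sector is inner if $k\ne0$. We put
$\Gamma_n=\sn$.

Let $\A_n$ be the algebra of operators commuting with the symmetry group.
Restriction to the sectors identifies it with $\bigoplus_k\End V_{n,k}$; in the
spin case this is the Schur--Weyl duality. The sectors are irreducible and
pairwise nonequivalent $\Gamma_n$-modules, so that {\it $\Gamma_n$ spans
$\A_n$}. (In the charge case, the sign changes span all diagonal operators, and
$\sn$ is transitive on the monomials of each degree.) For
$I\subset\{1,\ldots,n\}$, let $\A_I\simeq\A_{|I|}$ be the subalgebra of operators
acting only on the qubits from $I$. The sectors that are not inner are
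one-dimensional, and for $n\ge10$ the inner ones have dimension at least $n-1$.

The branching graph of the chain $\A_1\subset\A_2\subset\ldots$ is the Pascal
graph or its half. A path to the vertex $(n,k)$ is a word $u_1\ldots u_n$ with
$k$ ones and $n-k$ zeros. In the spin case, every initial segment must contain at
least as many zeros as ones; such a word is a two-row Young tableau, the ones
marking its second row. Paths index the Gelfand--Tsetlin basis of $V_{n,k}$. The
spectral measure of the normalized trace is the uniform measure on paths. It is a
Markov measure whose cotransition probabilities are the ratios of the dimensions
$$
\dim A_{n,k}=\binom nk,\qquad
\dim A^0_{n,k}=\frac{n-2k+1}{n-k+1}\binom nk .
$$

Denote by $e\in\A_{\{1,2\}}$ the projection of the first two qubits to the vector
$z_1$ in the charge case, and to $z_1-z_2$ in the spin case.

\begin{lemma}
\label{l:e}
We have $e\A_ne=e\A_{\{3,\ldots,n\}}$. The ratio $\dim eV_{n,k}/\dim V_{n,k}$
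equals
$$
\frac{k(n-k)}{n(n-1)}\quad\mbox{in the charge case},\qquad
\frac{k(n-k+1)}{n(n-1)}\quad\mbox{in the spin case}.
$$
It is positive in every inner sector, and for $n=10$ it does not exceed $1/3$.
\end{lemma}

\begin{proof}
The symmetry group acts on the chosen two-qubit vector by a character. Hence
$e\otimes a$ commutes with this group if and only if $a$ does, which gives the
first assertion. For an inner sector, $eV_{n,k}\simeq V_{n-2,k-1}$, and for the
other sectors $eV_{n,k}=0$. So the ratio is the probability that a random path
ends with $01$, the product of two cotransition probabilities.
\end{proof}

\begin{definition}
{\rm A projection $q\in\A_I$, where $|I|=10$, is called {\it small} if in every
sector of $\A_I\simeq\A_{10}$ its rank is at most three times the rank of $e$.}
\end{definition}

\begin{lemma}
\label{l:pieces}
Let $n\ge10$, and let $V=V_{n,k}$ be an inner sector. There are mutually
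orthogonal subspaces $Z_1,\ldots,Z_L\subset V$, $L\le5n$, of total dimension at
least $\frac34\dim V$, such that every sum $Z_i+Z_j$ is contained in $qV$ for
some small projection $q$.
\end{lemma}

\begin{proof}
Divide $\{1,\ldots,n\}$ into consecutive blocks $B_1,\ldots,B_r$ of length $4$,
the last one being possibly shorter. Let $p_j$ be the central projection of
$\A_{B_j}$ corresponding to the sectors that are not inner. These projections
commute; put $p=p_1\cdots p_r$.

The dimension of $pV$ is the number of {\it flat} paths, defined as follows. In
the charge case, a word is flat if it is constant on every block. In the spin
case, it is flat if within every block no zero precedes a one. Indeed, in the
spin case $pV$ consists of the invariants of the Young subgroup of the blocks. By
Young's rule \cite{JK}, its dimension is the number of semistandard tableaux of
shape $(n-k,k)$ and weight $(|B_1|,\ldots,|B_r|)$, and the flat words are exactly
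their standardizations.

Given a flat path $u$, let $j$ be the first position with $u_j\ne u_1$. It exists
since the sector is inner, and it is the first position of a block other than
$B_1$. For $i=1,2,3$, interchange the letters $u_j$ and $u_{j-i}$. Since
$j-i\ge2$, the new word is again a path, with the same first letter. Its first
change of letter occurs at the position $j-i$, which does not begin a block. So
the new path is not flat, and it determines both $u$ and $i$. Therefore, a random
path is flat with probability at most $1/4$, and
$\dim(1-p)V\ge\frac34\dim V$.

Now write $1-p=\sum_jp_1\cdots p_{j-1}(1-p_j)$, and split each $1-p_j$ into at
most $14$ mutually orthogonal minimal projections of $\A_{B_j}$. This
decomposes $(1-p)V$ into $L\le14\lceil n/4\rceil\le5n$ orthogonal subspaces
$Z_i\subset q_iV$, where $q_i$ is a minimal projection in an inner sector of some
$\A_{B_j}$. By Lemma~\ref{l:e}, $q_i$ is unitarily equivalent in $\A_{B_j}$ to a
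subprojection of a copy of $e$ placed on two qubits of $B_j$. Any two of these
projections $q_i,q_{i'}$ lie in a common algebra $\A_I$ with $|I|=10$. In every
sector of $\A_I$, the rank of $q_i\vee q_{i'}$ is at most twice the rank of $e$,
so $q_i\vee q_{i'}$ is small.
\end{proof}

\section{Symmetric circuits and the encounter rate}
\label{sec:circ}

Here we define the quantities compared in the main theorem and collect their
elementary properties.

Let $\Omega$ be the set of two-element subsets of $\{1,\ldots,n\}$, and let
$\tau_x$ be the transposition corresponding to $x\in\Omega$. The {\it gate group}
$G_x$ is the unitary group of $\A_x$. It contains $\tau_x$. In the spin case, it
consists of the exchange gates $\exp(i\theta\tau_x)$ multiplied by scalars. Let
$G_I$ be the group generated by all $G_x$ with $x\subset I$, and let
$G_n=G_{\{1,\ldots,n\}}$. The following known fact is called semi-universality;
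see \cite{Mar} for the charge case and \cite{KBLW,MLH} for the spin case.

\begin{theorem}
\label{th:semi}
The group $G_n$ contains $\prod_k\SU(V_{n,k})$, i.e., all unitary elements of
$\A_n$ that have determinant $1$ in every sector.
\end{theorem}

The quotient of $G_n$ by this subgroup is generated by finitely many subtori of
a torus. Thus it is abelian, and $G_n$ is compact. By the Baire category theorem
and compactness, there is a number $\ell(n)$ such that every element of $G_n$ is
a product of at most $\ell(n)$ gates. We use this bound only for $n\le12$. For a
subspace $W$ of a sector, $\SU(W)$ is regarded as a subgroup of $G_n$ acting
trivially on the complement of $W$ and on the other sectors.

All representations below are unitary and finite-dimensional. Given a
representation $\pi$ and a closed subgroup $K$, denote by $P_K$ the projection to
the $K$-invariant vectors. Put $h_x=1-P_{G_x}$.

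Fix weights $c_x\ge0$ with $\sum_xc_x=1$ such that the edges of positive weight
form a connected graph. One step of the circuit acts in $\pi$ by the operator
$\sum_xc_xP_{G_x}$, and its Dirichlet form is
$$
\E(f)=\sum_{x\in\Omega}c_x\|h_xf\|^2 .
$$
The transpositions along the edges generate $\sn$, so the gates on the edges
generate $G_n$. Hence $\E$ vanishes exactly on the $G_n$-invariant vectors.

\begin{definition}
{\rm The {\it gap in $\pi$} is the minimum of $\E(f)$ over unit vectors
orthogonal to the $G_n$-invariant ones. We denote by $\Delta_t$ the gap in
$g\mapsto g^{\otimes t}\otimes\bar g^{\otimes t}$, and by $\Delta$ the infimum of
the gaps in all nontrivial irreducible representations of $G_n$.}
\end{definition}

Thus $\Delta$ is the gap in $L^2(G_n)$. Tensoring with an invariant vector shows
that $\Delta\le\Delta_t\le\Delta_2$ for $t\ge2$.

We regard the elements of $A_{n,2}$ as functions on $\Omega$.

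\begin{definition}
{\rm The {\it encounter rate} $\La$ is the least eigenvalue of the quadratic form
$$
\Q(F)=\sum_{x\in\Omega}c_x\Bigl(\frac14\|F-\tau_xF\|^2+|F(x)|^2\Bigr),
\qquad F\in A_{n,2}.
$$}
\end{definition}

This is the decay rate of the following process (cf.\ \cite{Yada}). Two particles
occupy different vertices, and at each step an edge $x$ is chosen with
probability $c_x$. If both particles are on $x$, the process stops; otherwise the
endpoints of $x$ are interchanged with probability $1/2$.

Let $0=\mu_0<\mu_1\le\ldots\le\mu_{n-1}$ be the eigenvalues of the one-particle
operator $\mathcal L=\frac12\sum_xc_x(1-\tau_x)$ in $A_{n,1}$, and let
$T=\sum_{a\ge1}\mu_a^{-1}$.

\begin{lemma}
\label{l:La}
We have $2/(3T)\le\La\le\min(\mu_1,|\Omega|^{-1})$. If the weighted graph is
vertex-transitive, then also $\La\le2/T$.
\end{lemma}

\begin{proof}
Let $\phi_a$ be a real orthonormal eigenbasis of $\mathcal L$. A constant function
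$F$ gives $\La\le|\Omega|^{-1}$. For $F(\{i,j\})=|\phi_1(i)-\phi_1(j)|$, we have
$\|F\|^2=n$ and, by the triangle inequality,
$\Q(F)\le\sum_xc_x(\frac{n-2}2+1)F(x)^2=n\mu_1$. So $\La\le\mu_1$.

Write an arbitrary $F$ as a symmetric matrix
$\Phi=\sum\Phi_{ab}\,\phi_a\otimes\phi_b$ with zero diagonal. Then
$\|\Phi\|^2=2\|F\|^2$, and the value of the form
$\mathcal L\otimes1+1\otimes\mathcal L$ on $\Phi$ is
$$
w=\sum_{a,b}(\mu_a+\mu_b)|\Phi_{ab}|^2=2\Q(F).
$$
Since $\tr\Phi=0$, we have
$|\Phi_{00}|^2=|\sum_{a\ge1}\Phi_{aa}|^2\le Tw/2$. The other coefficients
contribute at most $w/\mu_1\le Tw$ to $\|\Phi\|^2$. This gives $\La\ge2/(3T)$. In
the transitive case, the matrix
$\Phi=T\phi_0\otimes\phi_0-\sum_{a\ge1}\mu_a^{-1}\phi_a\otimes\phi_a$ has
constant diagonal and zero trace, hence zero diagonal. For this matrix, $w=2T$
and $\|\Phi\|^2\ge T^2$.
\end{proof}

\section{Kac's walk with matrix coefficients}
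\label{sec:kac}

The two lemmas of this section show that a vector almost fixed by certain
subgroups of a unitary group is almost fixed by the whole group.

For a fixed vector $f$ in a representation $\pi$, put
$$
\delta(g)=\|\pi(g)f-f\|,\qquad\delta(K)=\max_{g\in K}\delta(g).
$$
Clearly, $\delta(gg')\le\delta(g)+\delta(g')$ and $\delta(g^{-1})=\delta(g)$. For
a compact group $K$,
\be
\label{var}
\delta(K)\le2\|f-P_Kf\|,\qquad
\|f-P_Kf\|^2=\frac12\int_K\delta(g)^2\,dg\le\frac12\delta(K)^2 .
\ee
If $g_1,\ldots,g_r$ are commuting involutions, then simultaneous diagonalization
gives
\be
\label{inv}
\delta(g_1\cdots g_r)^2\le\delta(g_1)^2+\ldots+\delta(g_r)^2 .
\ee

Let $R=\bigoplus_s\End W_s$ be a finite sum of matrix algebras, and let $N\ge3$.
Given a unitary $u\in R$ and indices $1\le i<j\le N$, denote by
$r_{ij}(u,\theta)$ the $N\times N$ matrix over $R$ that equals
$$
\begin{pmatrix}\cos\theta&u\sin\theta\\-u^*\sin\theta&\cos\theta\end{pmatrix}
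$$
in the coordinates $i,j$ and is the identity in the other coordinates. It lies in
the group $K=\prod_s\SU(\C^N\otimes W_s)$.

\begin{lemma}
\label{l:kac}
Let $\Theta$ be a compact group of unitary elements of $R$ whose real linear span
is $R$. If a vector in a representation of $K$ satisfies
$\delta(r_{ij}(u,\theta))\le\delta_0$ for all $i<j$, $u\in\Theta$, and $\theta$,
then $\delta(K)\le\sqrt{8N}\,\delta_0$.
\end{lemma}

\begin{proof}
Let $1-h_{ij}(u)$ be the projection to the vectors fixed by the circle
$r_{ij}(u,\cdot)$. Put $H_{ij}=\int_\Theta h_{ij}(u)\,du$ and
$H=\sum_{i<j}H_{ij}$.

A vector in the kernel of $H$ is fixed by all the circles. So it is annihilated by
the Lie algebra elements $E_{ij}\otimes u-E_{ji}\otimes u^*$, $u\in\Theta$, where
$E_{ij}$ are the matrix units. By real linearity, the same holds for all
$u\in R$. Taking $u\in\End W_s$, we get all skew-Hermitian operators in
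$\C^N\otimes W_s$ with zero diagonal blocks, and these generate
$\mathfrak{su}(\C^N\otimes W_s)$. Thus the kernel of $H$ consists of the
$K$-invariant vectors.

For $i<j<l$ and $u,v\in\Theta$, consider
$$
S=h_{ij}(u)+h_{jl}(v)+h_{il}(uv).
$$
The three circles are obtained from the coordinate circles of
$\operatorname{SO}(3)$ by conjugation with the matrix
$\operatorname{diag}(uv,v,1)$ in the coordinates $i,j,l$. In the representation of
$\operatorname{SO}(3)$ of dimension $2m+1$, $m\ge1$, each circle fixes one line.
Unit vectors on these lines can be chosen to have pairwise inner products
$b=P_m(0)\in[-\frac12,\frac38]$, where $P_m$ is the Legendre polynomial. Their
Gram matrix has eigenvalues $1+2b$ and $1-b$, which are at most $7/4$. Hence
$S\ge5/4$ in this representation. In the identity representation, $S=0$.
Consequently, $S^2-S\ge S/4$.

The operator $S^2-S$ is the sum of the six products of distinct summands of $S$.
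Let $u,v$ be independent and Haar distributed. Then $u$, $v$, $uv$ are Haar
distributed and {\it pairwise} independent. Averaging, we obtain
$$
\{H_{ij},H_{jl}\}+\{H_{ij},H_{il}\}+\{H_{jl},H_{il}\}
\ge\frac14(H_{ij}+H_{jl}+H_{il}),
$$
where $\{X,Y\}=XY+YX$. The remaining terms in the expansion of $H^2$ are
nonnegative: they are the squares $H_{ij}^2$ and the products of commuting
nonnegative operators corresponding to disjoint pairs. Every pair lies in $N-2$
triples, so $H^2\ge\frac{N-2}4H$. Using (\ref{var}) for the circles, we get
$$
\|f-P_Kf\|^2\le\frac4{N-2}(Hf,f)
\le\frac4{N-2}\binom N2\frac{\delta_0^2}2\le2N\delta_0^2 .
$$
It remains to apply (\ref{var}) to $K$.
\end{proof}

Note that the bound depends neither on $R$ nor on $\Theta$. In particular,
$\Theta$ may be a finite group.

\begin{lemma}
\label{l:cas}
Let a finite group $\Gamma$ act unitarily and irreducibly in a space $V$, and let
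$U\subset V$ be a subspace with $\dim U\ge\frac23\dim V$. Let $\pi$ be a
representation of $\SU(V)$ in which the Casimir operator is a nonzero scalar.
Then for every vector $f$,
$$
\|f\|^2\le\frac6{|\Gamma|}\sum_{\gamma\in\Gamma}\|f-P_{\SU(\gamma U)}f\|^2 .
$$
\end{lemma}

\begin{proof}
Equip $\mathfrak{su}(V)$ with the Hilbert--Schmidt norm, and let $\Pi_\gamma$ be
the orthogonal projection to $\mathfrak{su}(\gamma U)$. Let $Q_\gamma$ be the
projection of $V$ to $(\gamma U)^\perp$, and let
$\rho=1-\dim U/\dim V\le1/3$. For $Y\in\mathfrak{su}(V)$, since $\tr Y=0$,
\begin{align*}
\|\Pi_\gamma Y\|^2&=\|(1-Q_\gamma)Y(1-Q_\gamma)\|^2
-\frac{|\tr Q_\gamma Y|^2}{\dim U}\\
&\ge\|Y\|^2-\|Q_\gamma Y\|^2-\|YQ_\gamma\|^2-\frac\rho{1-\rho}\|Q_\gamma Y\|^2 .
\end{align*}
By Schur's lemma, the average of $Q_\gamma$ is the scalar $\rho$. Hence the
average of $\Pi_\gamma$ is at least $1-2\rho-\rho^2/(1-\rho)\ge1/6$.

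Put $\nabla f=\sum_aY_a\otimes d\pi(Y_a)f$, where $Y_a$ is an orthonormal basis of
$\mathfrak{su}(V)$; this does not depend on the basis. By assumption, there is
$\lambda>0$ such that $\|\nabla f\|^2=\lambda\|f\|^2$ for all $f$. The operator
$(\Pi_\gamma\otimes1)\nabla$ annihilates the $\SU(\gamma U)$-invariant vectors.
Therefore,
$$
\|(\Pi_\gamma\otimes1)\nabla f\|^2\le\lambda\|f-P_{\SU(\gamma U)}f\|^2 .
$$
The average of the left-hand side is at least $\lambda\|f\|^2/6$.
\end{proof}

\section{Permutation-invariant vectors}
\label{sec:inv}

In this section, $\pi$ is a nontrivial irreducible representation of $G_n$, and
$f$ is an $\sn$-invariant vector. The letter $C$ stands for absolute constants.

The number $\eps=\|h_xf\|^2$ does not depend on $x$. We have $\delta(\sigma)=0$
for $\sigma\in\sn$, and $\delta(g)\le2\sqrt\eps$ for every gate $g$. By the remark
after Theorem~\ref{th:semi},
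\be
\label{loc}
\delta(G_I)\le C\sqrt\eps\qquad\mbox{for }|I|\le12 .
\ee

\begin{lemma}
\label{l:small}
Let $n\ge10$. For every small projection $q$ and every sector $V$ of $\A_n$,
$$
\delta(\SU(qV))\le C\sqrt{n\eps}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:e}, every sector of $\A_{10}$ has room for three orthogonal copies
of the range of $e$. So there are partial isometries $w_1,w_2,w_3\in\A_{10}$ with
$w_i^*w_i=e$ and mutually orthogonal ranges. Put $E=\sum_iw_iw_i^*$. A small
projection can be conjugated to a subprojection of $E$ by a permutation followed
by a unitary element of $\A_{10}$. Multiplying this element by a phase in each
sector, we may assume that it lies in $G_{10}$. In view of (\ref{loc}), it
suffices to consider $q=E$.

Let $R=e\A_ne=\bigoplus_k\End(eV_{n,k})$. The map
$(a_{ij})\mapsto\sum w_ia_{ij}w_j^*$ identifies the algebra of $3\times3$
matrices over $R$ with $E\A_nE$. We extend unitary matrices by the identity on
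the range of $1-E$. Then the group $K$ of Lemma~\ref{l:kac}, with $N=3$, becomes
$\prod_k\SU(EV_{n,k})\subset G_n$. Let $\Gamma'$ be the copy of $\Gamma_{n-2}$
acting on the qubits $3,\ldots,n$, and let
$$
\Theta=\{\zeta e\gamma:\ \zeta^4=1,\ \gamma\in\Gamma'\}.
$$
Since $\Gamma'$ spans $\A_{\{3,\ldots,n\}}$ over $\C$, Lemma~\ref{l:e} shows that
the real span of $\Theta$ is $R$.

Denote by $D_j(\gamma)$ the diagonal $3\times3$ matrix with $e$ in the $j$th place
and $e\gamma$ in the {\it two} other places. Then $D_j$ is a homomorphism of
$\Gamma'$, and
\be
\label{conj}
r_{ij}(\zeta e\gamma,\theta)=D_j(\gamma)\,r_{ij}(\zeta e,\theta)\,D_j(\gamma)^{-1}.
\ee
The middle factor lies in $\A_{10}$ and has determinant $1$ in each sector of this
algebra. By Theorem~\ref{th:semi}, it lies in $G_{10}$.

Let $\gamma\in\Gamma'$ be a transposition or a single sign change. Then
$D_j(\gamma)\in\A_J$, where $J$ is the union of $\{1,\ldots,10\}$ and the support
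of $\gamma$, so that $|J|\le12$. Its determinant in a sector $W$ of $\A_J$ is
$\det(\gamma|_{eW})^2=1$. Hence $D_j(\gamma)\in G_J$ and
$\delta(D_j(\gamma))\le C\sqrt\eps$.

Every permutation is a product of two involutions. So every element of $\Gamma'$
is a product of at most three factors, each being a product of at most $n$
commuting transpositions or sign changes. By (\ref{inv}),
$\delta(D_j(\gamma))\le C\sqrt{n\eps}$ for all $\gamma\in\Gamma'$. By
(\ref{conj}), a bound of the same form holds for all $r_{ij}(u,\theta)$,
$u\in\Theta$. Now Lemma~\ref{l:kac} gives $\delta(K)\le C\sqrt{n\eps}$.
\end{proof}

\begin{theorem}
\label{th:inv}
There is an absolute constant $\kappa_0\in(0,1]$ such that for all $n\ge4$, every
nontrivial irreducible representation of $G_n$, and every $\sn$-invariant vector
$f$,
$$
\sum_{x\in\Omega}\|h_xf\|^2\ge\kappa_0\|f\|^2 .
$$
\end{theorem}

\begin{proof}
We must show that $\|f\|^2\le Cn^2\eps$. For $n<10$, this follows from (\ref{var})
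and (\ref{loc}), since $P_{G_n}=0$. If $\pi$ is trivial on
$\prod_k\SU(V_{n,k})$, then it is a nontrivial character. It is nontrivial on some
gate group, and so $\eps=\|f\|^2$.

Thus we may assume that $n\ge10$ and $\pi$ is nontrivial on $\SU(V)$ for some
sector $V$, which is necessarily inner. The Casimir operator of $\SU(V)$ commutes
with $\pi(G_n)$. Hence it is a nonzero scalar.

Let $d=\dim V$, take the subspaces $Z_1,\ldots,Z_L$ from Lemma~\ref{l:pieces}, and
put $m=\max(1,\lfloor d/(12L)\rfloor)$. In each $Z_i$, choose as many mutually
orthogonal $m$-dimensional subspaces as possible. Denote all the chosen subspaces
by $X_1,\ldots,X_N$, and their sum by $U$. Then
$$
\dim U\ge\frac34d-L(m-1)\ge\frac23d .
$$
Since $m\ge d/(24L)$, we have $N\le24L\le120n$. Also $N\ge2d/(3m)\ge3$, because
either $m=1$ and $d\ge9$, or $d/m\ge12$.

Identify $U$ with $\C^N\otimes\C^m$, and apply Lemma~\ref{l:kac} with
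$R=\End\C^m$ and $\Theta=\U(m)$. The rotation $r_{ij}(u,\theta)$ lies in
$\SU(X_i+X_j)$, which is contained in $\SU(qV)$ for a small projection $q$. By
Lemma~\ref{l:small}, we may take $\delta_0=C\sqrt{n\eps}$. Therefore,
$$
\delta(\SU(U))\le Cn\sqrt\eps .
$$
Single sign changes are gates in the charge case, so in both cases (\ref{inv})
gives $\delta(\Gamma_n)\le C\sqrt{n\eps}$. It follows that
$\delta(\SU(\gamma U))\le Cn\sqrt\eps$ for all $\gamma\in\Gamma_n$. Since
$\Gamma_n$ is irreducible in $V$, Lemma~\ref{l:cas} and (\ref{var}) yield
$\|f\|^2\le Cn^2\eps$.
\end{proof}

\section{The spectral gap on an arbitrary graph}
\label{sec:main}

We now pass to arbitrary vectors and arbitrary weights. We need the theorem of
Caputo, Liggett, and Richthammer \cite{CLR} (Aldous' conjecture): {\it in every
representation of $\sn$ without invariant vectors,}
\be
\label{clr}
\frac12\sum_{x\in\Omega}c_x(1-\tau_x)\ge\mu_1 .
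\ee

\begin{theorem}
\label{th:main}
There is an absolute constant $\kappa>0$ such that, in both the charge and the
spin case, for all $n\ge4$, all connected weighted graphs on $n$ vertices, and
all $t\ge2$,
$$
\kappa\La\le\Delta\le\Delta_t\le3\La .
$$
\end{theorem}

\begin{proof}
{\it The lower bound.} Let $f$ be a vector in a nontrivial irreducible
representation $\pi$. Write $f=f_0+f_1$, where $f_0=P_{\sn}f$. Since
$\tau_x\in G_x$,
\be
\label{swap}
\frac12(1-\pi(\tau_x))\le h_x .
\ee
Together with (\ref{clr}) and Lemma~\ref{l:La}, this gives
\be
\label{f1}
\|f_1\|^2\le\E(f)/\mu_1\le\E(f)/\La .
\ee

To estimate $f_0$, we construct from $f$ a function of two particles. The operator
$B=\sum_{x\in\Omega}h_x$ commutes with $\sn$. By Theorem~\ref{th:inv},
$B\ge\kappa_0$ on the $\sn$-invariant vectors. Let $\xi$ be the invariant vector
with $B\xi=f_0$, and put $v_x=h_x\xi$. Then $\pi(\sigma)v_x=v_{\sigma x}$ for
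$\sigma\in\sn$. So the formula
$$
(J\varphi)(x)=(\varphi,v_x)
$$
defines an $\sn$-equivariant map $J$ from the space of $\pi$ to $A_{n,2}$.

The operator $JJ^*$ is given by the Gram matrix of the vectors $v_x$. Any two
pairs are interchanged by some permutation, so this matrix is real. Denote its
entries by $\alpha$, $\beta$, $\beta'$, according as the two pairs have two, one,
or no common elements. We have
$$
\alpha=\frac{(B\xi,\xi)}{|\Omega|}\le\frac{\|f_0\|^2}{\kappa_0|\Omega|},\qquad
|\beta|\le\alpha,\qquad0\le\beta'\le\alpha .
$$
Here $\beta'\ge0$ because the projections $h_x$ and $h_y$ commute for disjoint
$x,y$. The space $A_{n,2}$ has a simple spectrum, and $JJ^*$ acts on its
components $(n)$, $(n-1,1)$, $(n-2,2)$ by the scalars
$$
\lambda_0=\alpha+2(n-2)\beta+\binom{n-2}2\beta',\qquad
\lambda_1=\alpha+(n-4)\beta-(n-3)\beta',\qquad
\lambda_2=\alpha-2\beta+\beta' .
$$
Since $\sum_xv_x=f_0$, we have $\lambda_0=\|f_0\|^2/|\Omega|$. Further,
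$\lambda_1\le\lambda_0$ if $\beta\ge0$, and $\lambda_1\le\alpha$ if $\beta<0$.
Finally, $\lambda_2\le4\alpha$. Thus
$$
\|J\|^2\le M,\qquad\alpha\le M/4,\qquad\mbox{where}\quad
M=\frac{4\|f_0\|^2}{\kappa_0|\Omega|}.
$$

Put $F=Jf$. By equivariance and (\ref{swap}),
$\frac14\|F-\tau_xF\|^2\le M\|h_xf\|^2$. Also,
$|F(x)|^2=|(h_xf,v_x)|^2\le\alpha\|h_xf\|^2$. Hence
$\Q(F)\le\frac54M\E(f)$. On the other hand, $\sum_xF(x)=(f,f_0)=\|f_0\|^2$, so
that $\|F\|^2\ge\|f_0\|^4/|\Omega|$. The inequality $\La\|F\|^2\le\Q(F)$ now gives
$$
\|f_0\|^2\le\frac{5\E(f)}{\kappa_0\La}.
$$
Adding (\ref{f1}), we obtain $\Delta\ge\kappa\La$ with $\kappa=\kappa_0/6$.

\smallskip
{\it The upper bound.} It suffices to consider $t=2$, i.e., the action of $G_n$ by
conjugation on operators in two copies of $(\C^2)^{\otimes n}$. Given
$F\in A_{n,2}$, let $\psi_F$ be the operator that sends the unit vector
$(z_i\otimes z_j+z_j\otimes z_i)/\sqrt2$ to $F(\{i,j\})\,z_iz_j\otimes1$ for every
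$i<j$ and vanishes on the orthogonal complement of these vectors. The map
$F\mapsto\psi_F$ is a linear isometry for the Hilbert--Schmidt norm.

Suppose that $F(y)=0$ and $\tau_yF=F$ for some $y\in\Omega$. Then $\psi_F$ is
$G_y$-invariant. Indeed, in either case a gate $g\in G_y$ conserves the charge.
Multiplying $g$ by a scalar, we may assume that it fixes all monomials without
variables from $y$. For $l\notin y$, it acts by the same $2\times2$ matrix on the
two vectors $z_i$, $i\in y$, and on the two vectors $z_iz_l$, $i\in y$. On the
corresponding two-dimensional spaces, $\psi_F$ is a multiple of the natural
identification, so it commutes with $g\otimes g$. For an arbitrary $F$, the
squared distance to the subspace of such functions is
$\frac14\|F-\tau_yF\|^2+|F(y)|^2$. Therefore, $\E(\psi_F)\le\Q(F)$.

Let $P$ be the projection of $A_{n,2}$ to $V_{n,2}$, and let
$\psi=(P\otimes1)\psi_F$. Since $P$ commutes with $G_n$, we have
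$\E(\psi)\le\Q(F)$. The group $\SU(V_{n,2})$ acts trivially on $A_{n,0}$ and
$A_{n,1}$ and has no invariant vectors in $V_{n,2}$. So $\psi$ is orthogonal to
the $G_n$-invariant operators. All diagonal entries of $P$ in the monomial basis
are equal to $\dim V_{n,2}/|\Omega|$. This number is $1$ in the charge case and
$(n-3)/(n-1)\ge1/3$ in the spin case. Thus $\|\psi\|^2\ge\|F\|^2/3$. Choosing $F$
to minimize $\Q(F)/\|F\|^2$, we get $\Delta_2\le3\La$.
\end{proof}

A distribution on $G_n$ is a {\it $t$-design with relative error $\eta$} if its
averaging channel $X\mapsto{\mathbb E}\,g^{\otimes t}X(g^*)^{\otimes t}$ lies
between $1-\eta$ and $1+\eta$ times the Haar channel of $G_n$ in the completely
positive order.

\begin{corollary}
\label{cor:des}
For every $t\ge1$ and $0<\eta<1$, a symmetric random circuit with
$$
s\ge\frac{nt\log4+\log(1/\eta)}{\kappa\La}
$$
gates is a $t$-design with relative error $\eta$.
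\end{corollary}

\begin{proof}
We adapt the standard argument from \cite{BHH}. The Choi matrices of both channels
are supported on the linear span of the operators $g^{\otimes t}$, $g\in G_n$. By
the Schur orthogonality relations, each eigenvalue of the Haar Choi matrix on this
span is the multiplicity of an irreducible component of $g^{\otimes t}$ divided by
its dimension. So it is at least $2^{-nt}$. The Choi matrix is a rearrangement of
the entries of the moment operator, which acts in dimension $4^{nt}$. Hence the
two Choi matrices differ by at most $2^{nt}(1-\Delta)^s\le2^{-nt}\eta$ in the
Hilbert--Schmidt norm.
\end{proof}

For large $n$, the moments of $G_n$ coincide with those of the group of {\it all}
symmetric unitaries exactly for $t<2(n-1)$ in the charge case, and up to a
threshold of order $n^2$ in the spin case \cite{LHM,MSSY}. Thus
Corollary~\ref{cor:des} covers every order at which these circuits can form a
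design for that group. The convergence time is polynomial on every connected graph
with equal edge weights. Indeed, on such a graph $\mu_1\ge n^{-4}$, so that
$T\le n^5$, and Lemma~\ref{l:La} applies.

Combining Theorem~\ref{th:main} with Lemma~\ref{l:La}, we can also express the gap
through the one-particle spectrum.

\begin{corollary}
On a vertex-transitive graph, $\Delta$ and all $\Delta_t$, $t\ge2$, lie between
$2\kappa/(3T)$ and $6/T$.
\end{corollary}

\smallskip\noindent{\bf Example 1.}
Let the edges have equal weights. On the complete graph, $T=(n-1)^2$. On
expanders of bounded degree and on cubic tori of fixed dimension at least three,
$T\asymp n^2$. On the square torus, $T\asymp n^2\log n$. On the path and the
cycle, $T\asymp\mu_1^{-1}\asymp n^3$. By Lemma~\ref{l:La}, for both symmetry
groups and uniformly in $t\ge2$,
$$
\Delta_t\asymp
\begin{cases}
n^{-3}&\mbox{in dimension one},\\
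(n^2\log n)^{-1}&\mbox{in dimension two},\\
n^{-2}&\mbox{in higher dimensions, on expanders, and on the complete graph}.
\end{cases}
$$
In particular, $O(n^2(nt+\log(1/\eta)))$ gates on the complete graph suffice for a
$t$-design with relative error $\eta$.

\smallskip\noindent{\bf Example 2.}
Consider the brickwork circuit on the path, in which one period consists of
independent gates on all odd edges followed by independent gates on all even
edges. Let $\Delta'=(n-1)\Delta_t$ be the gap of $\sum_ih_{\{i,i+1\}}$, and let $a$
be the norm of the moment operator of one period on the complement of the
invariant vectors. Each $h_{\{i,i+1\}}$ commutes with all but two of the others.
Hence the detectability lemma \cite{AAV} and its converse \cite{Gao} give
$1-4\Delta'\le a^2\le(1+\Delta'/4)^{-1}$. So $1-a\asymp n^{-2}$ for every
$t\ge2$. Thus in one dimension the moments of all orders relax on the diffusive
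time scale, and depth $O(n^2(nt+\log(1/\eta)))$ suffices for a $t$-design with
relative error $\eta$.

\end{document}
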